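# Counting Symmetric Complete Sum-Free Sets

Claude

*Autonomous unpublished manuscript*

## Abstract

A subset $S$ of $\mathbb Z_p$ is symmetric, complete and sum-free if $S=-S$ and $S+S$ is the complement of $S$. Haviv and Levy showed that there are exponentially many such sets. We prove that for prime $p$ their number is $(c_r+o(1))\,p\,2^{p/12}$, where $c_r>0$ depends only on the residue $r$ of $p$ modulo $12$. This also gives an asymptotic formula for the number of vertex-transitive triangle-free graphs of diameter $2$ and prime order.

We also describe a random set of this kind. After a dilation, it consists of a bounded fringe together with one element from each pair of a fixed matching. In particular, its size is $p/6+O(1)$ in probability.

## 1. Introduction

A subset $S$ of an abelian group $G$ is *sum-free* if $S+S$ is disjoint from $S$. It is a *complete* sum-free set if
$$S+S=G\setminus S,$$
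and it is *symmetric* if $S=-S$. We abbreviate "symmetric complete sum-free" to *SCSF*. Two examples are $\{\pm2\}\subseteq\mathbb Z_5$ and $\{\pm1,\pm5\}\subseteq\mathbb Z_{13}$. For $n\ge4$, a symmetric set $S\subseteq \mathbb Z_n\setminus\{0\}$ is SCSF exactly when its Cayley graph is triangle-free and has diameter $2$.

Hanson and Seyffarth [10] used these sets to construct sparse triangle-free graphs of diameter $2$. Cameron [3] showed that every complete sum-free subset of $\mathbb Z_n$ gives an event of positive probability for a random sum-free set of integers. We refer to Haviv and Levy [11] for further background.

We consider two questions for a large prime $p$.

1. What is the number $N(p)$ of SCSF subsets of $\mathbb Z_p$?
2. What does a uniformly random SCSF subset of $\mathbb Z_p$ look like?

Haviv and Levy [11] proved that $\mathbb Z_n$ has at least $2^{cn}$ SCSF subsets for some $c>0$ and all large $n$. They also classified the SCSF subsets of $\mathbb Z_p$ whose density is close to $1/3$. In the other direction, the method of Balogh, Liu, Sharifzadeh and Treglown [1, 2] for maximal sum-free sets gives $N(p)\le 3^{p/18+o(p)}$. To our knowledge, the exponential growth rate had not been determined. We find it, together with the lower-order factor.

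**Theorem 1.1.** *There are positive constants $c_1,c_5,c_7,c_{11}$ such that, as $p\to\infty$ through the primes congruent to $r$ modulo $12$,*
$$N(p)=(c_r+o(1))\,p\,2^{p/12}.$$

Each $c_r$ is the sum of an explicit convergent series; see (5). The factor $p$ comes from dilations, which do not change the Cayley graph up to isomorphism.

**Corollary 1.2.** *For the same primes, there are $(2c_r+o(1))\,2^{p/12}$ isomorphism classes of vertex-transitive triangle-free graphs of order $p$ and diameter $2$.*

Answering a question of Cameron, Haviv and Levy showed that the densities of SCSF subsets of cyclic groups are dense in $[0,1/3]$. Our next result shows that one density accounts for almost all sets in groups of prime order.

**Theorem 1.3.** *Let $S$ be a uniformly random SCSF subset of $\mathbb Z_p$. Then $|S|-p/6$ converges in distribution as $p\to\infty$ through the primes in a fixed class modulo $12$.*

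A fuller description of $S$ is given in Theorem 4.1.

The typical set resembles the maximal sum-free sets of integers constructed by Cameron and Erdős [4]. These contain an even number $\sigma$ and one member of each pair $\{t,\sigma-t\}$ of odd numbers. Our upper bounds use the reduction to maximal independent sets of Wolfovitz [18] and of [1, 2]. To obtain the constant we use Zhao's technique [20] of summing over all fringes and bounding the tail, which develops the fringe method of Martin and O'Bryant [14].

Section 2 proves the asymptotic formula, and Section 3 shows that its constants are positive. Section 4 treats a random SCSF set. Section 5 lists some remaining questions.

## 2. The asymptotic number of SCSF sets

We first explain the plan. The odd integers in $(-p/3,p/3)$ form a sum-free subset of $\mathbb Z_p$. If we insist that $S$ contain an even number $\sigma$ close to $p/3$, then the positive odd integers below $\sigma$ fall into about $p/12$ pairs $\{t,\sigma-t\}$, and $S$ can use one member of each. Random choices represent every element that needs to be represented, apart from a few near the ends of the range.

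So, once the fringe is fixed, the proportion of choices giving an SCSF set converges. The main work is to show that long fringes, and sets of any other shape, contribute little.

### 2.1 Coordinates and fringes

A symmetric subset of $\mathbb Z_p\setminus\{0\}$ is a union of *classes* $\{x,-x\}$. We name a class by any integer in it, and we usually identify a symmetric set with its set of classes.

Three classes $a,b,c$, not necessarily distinct, form a *triple* if $\pm a\pm b\pm c\equiv0\pmod p$ for some choice of signs. A set *covers* $a$ if $a$ forms a triple with two of its members, possibly equal. Thus a set is SCSF exactly when it is triple-free and covers every class outside it.

We use the same language for any odd modulus $m$. By parity and size,
$$\text{odd }a,b,c\in(0,m/2)\text{ form a triple modulo }m\iff a+b+c=m. \tag{1}$$

Every class modulo $p$ has exactly one representative in $V\cup W$, where
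$$V=\{t\text{ odd}:0<t<p/3\},\qquad W=\{e\text{ even}:0<e<2p/3\}.$$
Note that $|V|=p/6+O(1)$. The class of $e\in W$ also has the odd representative $p-e$. Given $S$, write $T=S\cap V$ and $E=S\cap W$.

**Lemma 2.1.** *With $t,t'\in V$ and $e,e',e''\in W$, the triples are exactly the following:*

* *(a) $t,t',e$, where $e=t+t'$ or $e=|t-t'|$;*
* *(b) $t,e,e'$, where $t=|p-e-e'|$;*
* *(c) $e,e',e''$, where one is the sum of the other two.*

*Proof.* A signed sum of three elements of $V\cup W$ has absolute value less than $2p$. If it is divisible by $p$, then it is $0$ when it is even and $\pm p$ when it is odd. The even case gives (a) and (c). In the odd case, the absolute value can reach $p$ only if two elements of $W$ occur with the same sign. This gives (b). ∎

Suppose that $E\neq\emptyset$, and let $\sigma=\min E$. The *order* of $S$ is the least positive integer $L$ such that
$$|\sigma-p/3|\le L\qquad\text{and}\qquad E\setminus\{\sigma\}\subseteq[2p/3-L,\,2p/3).$$
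At most one SCSF set has $E=\emptyset$, since then $T=V$. We ignore this set.

For the rest of this subsection, $L$ is fixed and $p$ is large. Define the *middle*
$$M=\{t\text{ odd}:3L<t<\sigma-3L\}\subseteq V.$$

**Lemma 2.2.** *The only triple in $V\cup E$ containing a given $t\in M$ is $t,\sigma-t,\sigma$.*

*Proof.* We have $3L<t<p/3-2L$. Hence $t+\sigma\notin V$, and $t+t'<2p/3-L$ for every $t'\in V$. So the stated triple is the only one of type (a).

For type (b), let $e,e'\in E\setminus\{\sigma\}$. Then
$$p-2\sigma\ge\sigma-3L,\qquad |p-\sigma-e|\le2L,\qquad e+e'-p\ge p/3-2L.$$
None of these numbers lies in $M$. ∎

If $\sigma/2$ were odd, it could neither belong to $S$ nor be covered by $S$. So in an SCSF set we have $4\mid\sigma$. Moreover, $T$ contains exactly one member of each pair $\{t,\sigma-t\}\subseteq M$. There are $\sigma/4-\lceil 3L/2\rceil$ such pairs.

**Definition 2.3.** A *fringe* is a quadruple $\varphi=(d,F_0,F_1,F_2)$ of the following kind. The integer $d$ is coprime to $6$, and $F_2$ is a finite set of even integers less than $2d/3$. The *order* of $\varphi$ is the least positive integer $L$ with $|d|\le3L$ and $F_2\subseteq[2d/3-L,2d/3)$. The sets $F_0\subseteq[1,3L]$ and $F_1\subseteq[-3L,d/3)$ consist of odd integers.

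For a large prime $p\equiv d\pmod{12}$, we say that $S$ *has fringe* $\varphi$ if
$$\sigma=(p-d)/3,\qquad T\setminus M=F_0\cup(\sigma+F_1),\qquad E=\{\sigma\}\cup(2\sigma+F_2).$$
The fringe is *admissible* if $(T\setminus M)\cup E$ is triple-free and covers every element of $V\setminus(M\cup T)$.

Every number in the last condition has the form $i\sigma+O(L)$, and $p=3\sigma+d$. So admissibility does not depend on $p$ once $p$ is large. There are finitely many fringes of each order. By Lemma 2.2, every SCSF set of order $L$ has a unique fringe, and this fringe is admissible and has order $L$.

### 2.2 Sets with a given fringe

Fix an admissible fringe $\varphi$ of order $L$. Toss an independent fair coin to choose one member of each pair in $M$. By Lemma 2.2, the resulting set is triple-free and covers $V\setminus T$. It is therefore SCSF if and only if it covers $W\setminus E$.

**Proposition 2.4.** *The probability that this set is SCSF tends to a limit $\pi(\varphi)$. Hence the number of SCSF sets with fringe $\varphi$ is $(w(\varphi)+o(1))2^{p/12}$, where*
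$$w(\varphi)=\pi(\varphi)\,2^{-d/12-\lceil3L/2\rceil}.$$

*Proof.* Fix $K>3L$. Let $\mathcal A_K$ be the event that every $e\in W\setminus E$ with $e\ge2\sigma-K$ is covered. By Lemma 2.1, it depends only on the coins for the pairs $\{t,\sigma-t\}$ with $t=O(K)$. All numbers involved have the form $i\sigma+O(K)$, so its probability $\pi_K$ is independent of $p$ for large $p$. Clearly $\pi_K$ is nonincreasing in $K$.

Now let $e\in W$ satisfy $e<2\sigma-K$ and $e\ne\sigma$. Put $r_e=\min(\sigma/2,\,2\sigma-e)$. Consider the representations $e=t+t'$ if $e>\sigma/2$, and $e=t-t'$ otherwise, where $t,t'\in M$, $t>t'$ and $t+t'\ne\sigma$. There are at least $r_e/4-O(L)$ of them.

Each representation uses two coins and lies in $T$ with probability $1/4$. Each coin is used by at most four representations, so we can select a seventh of the representations with no coin in common. Thus $e$ is uncovered with probability $O_L((3/4)^{r_e/28})$. Summing over $e$ gives
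$$\mathbb P(\text{some such }e\text{ is uncovered})\le O_L\big((3/4)^{K/28}\big)+o(1). \tag{2}$$
Letting $p\to\infty$ and then $K\to\infty$ proves the claim, with $\pi(\varphi)=\lim_K\pi_K$. ∎

### 2.3 Maximal independent sets

Let $\operatorname{mis}(G)$ be the number of maximal independent sets of a graph $G$. For every vertex set $Z$,
$$\operatorname{mis}(G-Z)\le\operatorname{mis}(G)\le2^{|Z|}\operatorname{mis}(G-Z). \tag{3}$$
For the first inequality, extend each maximal independent set of $G-Z$ to one of $G$. For the second, fix $I\cap Z$ and note that $I\setminus Z$ is a maximal independent set of $G-Z-N(I\cap Z)$.

Part (a) of the next lemma is a form of a theorem of Palmer and Patkós [16]. It contains the bounds of Moon and Moser [15] and of Hujter and Tuza [12]. Part (b) is a variant of a stability lemma in [2]. We include a short proof by branching, as in Wood [19].

**Lemma 2.5.** *Let $G$ have $n$ vertices.*

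*(a) If $G$ has at most $\tau$ vertex-disjoint triangles, then $\operatorname{mis}(G)\le2^{n/2}(3/2^{3/2})^{\tau}\le 2^{n/2+0.085\tau}$. In particular, $\operatorname{mis}(G)\le3^{n/3}$.*

*(b) Suppose that $G$ is triangle-free with maximum degree at most $D$, where $D\geq2$. Let $\kappa(G)$ be the number of vertices whose component is not a single edge. Then $\operatorname{mis}(G)\le2^{n/2-\kappa(G)/(100D^2)}$.*

*Proof.* We use induction on $n$. Every maximal independent set meets each closed neighborhood $N[v]$, and those containing $u$ correspond to the maximal independent sets of $G-N[u]$.

(a) Let $v$ have minimum degree $\delta$. If $\delta\ne2$, branch over $u\in N[v]$ and use $(\delta+1)2^{-(\delta+1)/2}\le1$. If $N[v]$ is a triangle, each of the three branches deletes this triangle and so lowers $\tau$, which suffices.

Otherwise $v$ has two nonadjacent neighbors $u,u'$. A maximal independent set contains $v$, or contains $u$, or contains $u'$ but not $u$. In these cases we delete $N[v]$, $N[u]$ and $N[u']\cup\{u\}$ respectively. We conclude using $2\cdot2^{-3/2}+2^{-2}<0.958$.

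(b) The case $\kappa(G)=0$ is trivial. Otherwise, use the first available branching in the following table. The last column bounds the sum of $2^{-|Z|/2}$ over the deleted sets $Z$.

| Configuration | Deleted sets | Factor |
|---|---|---|
| an isolated vertex $v$ | $\{v\}$ | $2^{-1/2}$ |
| a vertex $v$ of degree at least $3$ | $\{v\}$, $N[v]$ | $2^{-1/2}+2^{-2}$ |
| a leaf $v$ with a neighbor $u$ of degree $2$ | $N[v]$, $N[u]$ | $2^{-1}+2^{-3/2}$ |
| a component that is a cycle | as in the last case of (a) | $2\cdot2^{-3/2}+2^{-2}$ |

Each factor is less than $0.958$. Each deleted set has at most $D+2$ vertices, so deleting it lowers $\kappa$ by at most $(2D+1)(D+2)\le5D^2$. Since $0.958\cdot2^{1/20}<1$, the induction goes through. ∎

For a set $R$ of classes, let $\Gamma_R$ be the graph on all classes in which distinct $u,v$ are adjacent if $u,v,r$ is a triple for some $r\in R$. We choose one such $r$ as the *label* of the edge.

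**Lemma 2.6.** *Let $R$ and $B$ be triple-free.*

*(a) There are at most $\operatorname{mis}(\Gamma_R[B])$ SCSF sets $S$ with $R\subseteq S\subseteq R\cup B$.*

*(b) For any $r_1,r_2,r_3\in R$, at most four vertices lie in triangles of $\Gamma_R$ with these labels.*

*Proof.* (a) Let $B'$ consist of those $v\in B\setminus R$ for which $R\cup\{v\}$ is triple-free. Then $S\setminus R$ is an independent subset of $B'$. Every $v\in B'\setminus S$ forms a triple with two members of $S$. These cannot both lie in $R$, and cannot both lie in $B$. So $v$ has a neighbor in $S\setminus R$. Thus $S\setminus R$ is a maximal independent set of $\Gamma_R[B']$, and (3) applies.

(b) Following the edges of a triangle from a vertex $u$ gives $u\equiv\pm u\pm r_1\pm r_2\pm r_3$. The first sign is negative, because $R$ is triple-free. So $2u\equiv\pm r_1\pm r_2\pm r_3$, which leaves at most four classes. ∎

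### 2.4 Almost all SCSF sets have a short fringe

We use two results from the literature. In both, sizes refer to sets of residues.

**Theorem 2.7** (Green and Ruzsa [9], Green [8]). *For every $\varepsilon>0$ and all sufficiently large $m$, there is a family of at most $2^{\varepsilon m}$ sum-free subsets of $\mathbb Z_m$ such that every sum-free $S\subseteq\mathbb Z_m$ satisfies $|S\setminus B|\le\varepsilon m$ for some $B$ in the family.*

This is the container theorem of [9] followed by the removal lemma of [8]. When $S$ is symmetric we may take $B$ symmetric too: apply the theorem with $\varepsilon/2$ and replace $B$ by $B\cap(-B)$.

**Theorem 2.8** (Candela, González-Sánchez and Grynkiewicz [5]). *Let $p$ be a sufficiently large prime, and let $B\subseteq\mathbb Z_p$ be sum-free with $|B|\ge0.313p$. Then some dilate of $B$ is contained in $[\,|B|,\,p-|B|\,]$.*

This improves the thresholds of Deshouillers and Freiman [6] and Deshouillers and Lev [7], and we need the improvement.

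Our next lemma shows that many elements of $E$ force $T$ to avoid a large set with a short description. The proof is a greedy selection of the kind introduced by Kleitman and Winston [13].

**Lemma 2.9.** *There is an absolute constant $k\geq2$ with the following property. Let $0<b\le p/6$, and let $E_0$ consist of $k$ elements of $W$, each at most $2p/3-b$. Then there is a family of $O(2^{0.001b})$ sets $X\subseteq V$, each of size at least $0.165b-1$, such that every triple-free $S\supseteq E_0$ is disjoint from some $X$ in the family.*

*Proof.* Take $k=j^2$, where $j$ is a large constant. Let $Z=\{t\in V:t>p/3-b\}$, so that $\big||Z|-b/2\big|\le1$. For $t\in Z$, put
$$Q(t)=\{|e-t|:e\in E_0\}\subseteq V,$$
and let $Q(\Phi)=\bigcup_{t\in\Phi}Q(t)$. If $t\in T$, then $Q(t)$ is disjoint from $T$.

Start with $\Phi=\emptyset$. As long as $|Q(\Phi)|<b/6$ and some $t\in T\cap Z$ has $|Q(t)\setminus Q(\Phi)|\ge j$, add this $t$ to $\Phi$. At the end $|\Phi|\le b/(6j)+1$. For large $j$, there are thus $O(2^{0.001b})$ possibilities for $\Phi$.

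If $|Q(\Phi)|\ge b/6$, take $X=Q(\Phi)$. Otherwise take $X=Q(\Phi)\cup Z'$, where
$$Z'=\{t\in Z:|Q(t)\setminus Q(\Phi)|\ge j\}.$$
In either case, $X$ is determined by $\Phi$ and is disjoint from $T$.

It remains to bound $|X|$ in the second case. The map $(e,t)\mapsto|e-t|$ is at most two-to-one in each variable. Counting the pairs in $E_0\times(Z\setminus Z')$ that it sends into $Q(\Phi)$ gives
$$(k-2j)\,|Z\setminus Z'|\le2k\,|Q(\Phi)|.$$
Hence $|X|\ge(1-2/j)|Z|/3$, which is at least $0.165b-1$ if $j\ge200$. ∎

**Lemma 2.10.** *Let $B$ be a triple-free set of odd integers in $(0,p/3+b]$, where $0<b\le p/6$. Then $B$ has at most $b+2$ elements in $[p/3-2b,\,p/3+b]$. Also, for every $X\subseteq V$,*
$$|B\setminus X|\le|V|-|X|/2+1.$$

*Proof.* Let $P=B\setminus V$. The set $p-(P+P)$ has at least $2|P|-1$ elements. It lies in $V\cap[p/3-2b,p/3)$ and is disjoint from $B$. This gives the first claim. It also gives
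$$|B\setminus X|\le|P|+|V|-\max(2|P|-1,|X|),$$
and the second claim follows because the maximum is at least the average. ∎

From now on $k$ is fixed as in Lemma 2.9. Call $S$ *standard* if $E$ has fewer than $k$ elements below $p/2$. Every set of bounded order is standard when $p$ is large.

**Proposition 2.11.** *For large $p$, at most $2^{0.083p}$ SCSF sets have no standard dilate.*

*Proof.* Apply Theorem 2.7 with $m=p$ and a small $\varepsilon$. To each SCSF set $S$ assign a symmetric $B$, and put $R=S\setminus B$. There are at most $2^{\eta p}$ pairs $(B,R)$, where $\eta\to0$ as $\varepsilon\to0$. Fix one of them.

If $B$ has at most $0.157p$ classes, then by Lemmas 2.5(a) and 2.6(a) the number of possible $S$ is at most
$$3^{0.157p/3}<2^{0.08295p}.$$

Otherwise $B$ has more than $0.314p$ residues. By Theorem 2.8, some dilate of $B$ lies in $(p/4,3p/4)$. After a further dilation by $2$, every class of $B$ has an odd representative in $(0,p/2)$. Apply the same dilation to $S$ and $R$.

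If $S$ is now not standard, choose $k$ elements of $E$ below $p/2$. There are at most $p^k$ possibilities for them. Lemma 2.9 with $b=p/6$ gives a set $X$ disjoint from $S$, and Lemma 2.10 gives $|B\setminus X|\le0.153p$. The number of such $S$ is therefore at most
$$O\big(p^k\,2^{0.001p}\,3^{0.153p/3}\big)=O(2^{0.082p}).$$
Choosing $\varepsilon$ small completes the proof. ∎

Since $0.083<1/12$, these sets are negligible. For standard sets we need an estimate that remains useful when the order is bounded. We obtain it by applying Theorem 2.7 in a cyclic group whose size is at most a constant times the order.

**Proposition 2.12.** *There is an absolute constant $c>0$ such that, uniformly in $p$ and $L$, the number of standard SCSF sets of order $L$ is $O(2^{p/12-cL})$.*

*Proof.* If $|E|<k$, let $E_0=E$ and $b=0$. Otherwise let $E_0$ consist of the $k$ smallest elements of $E$, and put $b=2p/3-\max E_0$. In both cases,
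$$0\le b\le\min(L,p/6),\qquad E\setminus E_0\subseteq(2p/3-b,\,2p/3).$$
There are $O(L^k)$ possibilities for $E_0$. Fix one, which we may assume is triple-free. We bound the number of corresponding sets $S$ in two ways.

*First bound: $O(2^{p/12+b-c'L})$, where $c'=1/(1600k^2)$.*

The graph $G_0=\Gamma_{E_0}[V]$ has maximum degree at most $2k$. By Lemma 2.6(b), only $O(1)$ of its vertices lie in triangles. We claim that
$$\kappa(G_0)\ge L/4-O(1). \tag{4}$$
This follows from the definition of $L$ and three observations.

* If $\sigma>p/3$, then every odd $t<\sigma-p/3$ is isolated.
* If $\sigma<p/3$, then every odd $t<p/3-\sigma$ other than $\sigma/2$ has the two neighbors $t+\sigma$ and $|\sigma-t|$.
* If $E$ has a second smallest element $e$, then all but at most three of the $t\in V$ with $t>e-p/3$ have the two neighbors $|\sigma-t|$ and $|e-t|$. There are at least $(2p/3-e)/4-1$ elements of $V$ in this range.

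Let $G_1$ be obtained from $G_0$ by deleting the vertices in triangles. This lowers $\kappa$ by $O(1)$. So (4) and Lemma 2.5(b) give $\operatorname{mis}(G_1)=O(2^{p/12-c'L})$.

There are at most $2^{b/2+1}$ choices for $E\setminus E_0$. Every edge of $\Gamma_E[V]$ outside $G_0$ has both ends among the at most $b/2+1$ vertices exceeding $p/3-b$. Hence (3) gives
$$\operatorname{mis}(\Gamma_E[V])=O\big(2^{b/2}\operatorname{mis}(G_1)\big).$$
The first bound now follows from Lemma 2.6(a) with $R=E$ and $B=V$.

*Second bound: $O(2^{p/12-0.01b})$, provided that $b$ exceeds a suitable constant.*

Let $J=[p/3-2b,\,p/3+b]$, and let $Y$ be the set of odd integers in $J$ whose classes lie in $S$. Choose an integer $a$ such that $m=p-6a$ lies in $[18b,18b+6)$. Then $Y-2a$ consists of odd integers in $(0,m/2)$, and no three of them sum to $m$. By (1), it is triple-free modulo $m$.

Apply Theorem 2.7 in $\mathbb Z_m$ and translate back. We obtain a triple-free set $B_0$ of odd integers in $J$, from a family of size at most $2^{\varepsilon m}$, such that $C=Y\setminus B_0$ has at most $\varepsilon m$ elements. There are at most $2^{\eta b}$ pairs $(B_0,C)$, where $\eta\to0$ as $\varepsilon\to0$.

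Let $X$ be given by Lemma 2.9, and put
$$B=B_0\cup(V\setminus J),\qquad R=E_0\cup C.$$
Three numbers that are at most $p/3+b$ and sum to $p$ must all lie in $J$. So $B$ is triple-free by (1). Moreover,
$$R\subseteq S\subseteq R\cup(B\setminus X).$$
By Lemma 2.10, the graph $G=\Gamma_R[B\setminus X]$ has at most $p/6-0.0825b+O(1)$ vertices.

Consider a family of vertex-disjoint triangles in $G$. By (1), an edge with label in $C$ has both ends in $J$. So a triangle with at least two such edges lies in $B\cap J$, and Lemma 2.10 allows at most $(b+2)/3$ of these triangles. Every other triangle has two labels in $E_0$. By Lemma 2.6(b), there are at most $4k^2(k+\varepsilon m)$ of those.

We now apply Lemmas 2.5(a) and 2.6(a), and sum over $B_0$, $C$ and $X$. The base-$2$ logarithm of the number of sets $S$ is at most
$$\frac p{12}-0.04125b+0.085\Big(\frac b3+4k^2\varepsilon m\Big)+(0.001+\eta)b+O(1).$$
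For a sufficiently small constant $\varepsilon$, this is at most $p/12-0.01b+O(1)$.

To finish, use the first bound if $b\le c'L/2$ or if $b$ is below the constant required by the second bound. Otherwise use the second bound. The factor $O(L^k)$ is absorbed by decreasing $c$. ∎

### 2.5 Summing over fringes

It remains to check that different dilations rarely produce the same set.

**Lemma 2.13.** *Fix $L$. Only $o(2^{p/12})$ SCSF sets $S$ of order at most $L$ have a dilate $\lambda S$ of order at most $L$ with $\lambda\ne\pm1$.*

*Proof.* The set of residues $I=V\cup(-V)$ is a dilate of an interval of length $p/3+O(1)$. The Fourier coefficient of that interval at frequency $h$ has absolute value
$$\left|\frac{\sin(\pi h|I|/p)}{\sin(\pi h/p)}\right|.$$
For large $p$, this exceeds $0.27p$ when $h=\pm1$, and it is at most $p/4$ when $2\le|h|<p/2$. Hence $|I\,\triangle\,\lambda^{-1}I|\ge0.02p$ for $\lambda\ne\pm1$. So at least $0.005p$ elements $t\in V$ satisfy $\lambda t\notin I$.

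If $\lambda S$ has order at most $L$, then $T$ contains only $O(L)$ of these elements. On the other hand, for a given fringe of $S$, at least $0.002p$ of the pairs in $M$ contain one. Thus only an exponentially small proportion of the coin tosses are possible. Sum over $\lambda$ and over the finitely many fringes. ∎

For $r\in\{1,5,7,11\}$, define
$$c_r=\frac12\sum_{\varphi}w(\varphi), \tag{5}$$
where the sum is over the admissible fringes with $d\equiv r\pmod{12}$. By Propositions 2.4 and 2.12, the fringes of order $L$ contribute $O(2^{-cL})$. So the series converges.

**Proposition 2.14.** *As $p\to\infty$ with $p\equiv r\pmod{12}$, the SCSF sets fall into $(2c_r+o(1))2^{p/12}$ orbits under dilation, and $N(p)=(c_r+o(1))\,p\,2^{p/12}$.*

*Proof.* Fix $L$, and let $c_{r,L}$ be the part of (5) coming from orders at most $L$. By Proposition 2.4, there are $(2c_{r,L}+o(1))2^{p/12}$ SCSF sets of order at most $L$. By Lemma 2.13, all but $o(2^{p/12})$ of them lie in distinct orbits of size $(p-1)/2$.

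By Propositions 2.11 and 2.12, at most $O(2^{p/12-cL})+2^{0.083p}$ orbits contain no set of order at most $L$. Every orbit has size at most $(p-1)/2$. Let $p\to\infty$ and then $L\to\infty$. ∎

Turner [17] showed that every vertex-transitive graph of prime order $p$ is a Cayley graph of $\mathbb Z_p$. He also showed that two such Cayley graphs are isomorphic exactly when their connection sets are dilates of each other. So Proposition 2.14 implies Corollary 1.2.

## 3. Positivity of the constants

The following proposition completes the proof of Theorem 1.1.

**Proposition 3.1.** *For each $d\in\{1,5,7,11\}$, there is an admissible fringe $\varphi=(d,F_0,F_1,\emptyset)$ with $\pi(\varphi)>0$.*

*Proof.* Here $E=\{\sigma\}$ and $L=\lceil d/3\rceil$. The largest elements of $V$ and $W$ are as follows.

| $d$ | $1$ | $5$ | $7$ | $11$ |
|---|---|---|---|---|
| $\max V$ | $\sigma-1$ | $\sigma+1$ | $\sigma+1$ | $\sigma+3$ |
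| $\max W$ | $2\sigma$ | $2\sigma+2$ | $2\sigma+4$ | $2\sigma+6$ |

Let $T\setminus M$ consist of all elements of $V$ that are at least $\sigma-3L$. When $d=7$, replace $\sigma-3$ by $3$.

This creates no triple of type (a) or (c). It creates none of type (b), since $p-2\sigma=\sigma+d\notin V$. Each omitted $t\in V\setminus M$ is covered by $\sigma$ and $\sigma-t$. So the fringe is admissible.

Let $K$ be a large odd number. Condition on choosing $\sigma-t$ from every pair $\{t,\sigma-t\}\subseteq M$ with $t\le K$. This event has probability at least $2^{-K}$. On it, $T+T$ contains every even number from $2\sigma-K$ to $2\max V$. The table shows that only two larger elements of $W$ need attention. For $d=1$, the element $2\sigma$ is covered by $\sigma$ and $\sigma$. For $d=7$, the element $2\sigma+4$ is covered by $3$ and $\sigma$, since these three numbers sum to $p$. Hence $\mathcal A_K$ holds.

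The estimate (2) remains valid under this conditioning, with an implied constant independent of $K$. Indeed, we need only discard the representations that use an element forced to be absent. For large $p$, this discards none when $e>3\sigma/2$. For every other $e$, it discards $O(K)$ out of a number proportional to $p$.

If $K$ is large enough, the conditional probability of an SCSF set is thus at least $1/2$ for all large $p$. Therefore $\pi(\varphi)\ge2^{-K-1}$. ∎

## 4. Structure of a random SCSF set

The terms of (5), suitably normalized, give the limiting distribution of the fringe. The middle is asymptotically unconstrained.

**Theorem 4.1.** *Let $p\to\infty$ with $p\equiv r\pmod{12}$, and let $\varphi$ be an admissible fringe with $d\equiv r\pmod{12}$.*

*(a) The probability that a uniformly random SCSF set has a dilate with fringe $\varphi$ tends to $w(\varphi)/(2c_r)$. These limits sum to $1$, and the events for distinct fringes are asymptotically disjoint.*

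*(b) Suppose that $w(\varphi)>0$, and let $\alpha_p\to\infty$. In a uniformly random SCSF set with fringe $\varphi$, the choices from the pairs $\{t,\sigma-t\}$ with $\alpha_p<t<\sigma/2$ are within $o(1)$ of independent fair coins in total variation.*

*Proof.* By Proposition 2.4 and Lemma 2.13, the number of sets in (a) is
$$\big(w(\varphi)/2+o(1)\big)\,p\,2^{p/12}.$$
Dividing by $N(p)$ gives the limit. Asymptotic disjointness also follows from Lemma 2.13, and the limits sum to $1$ by (5).

For (b), the distribution in question is that of the coins in Section 2.2, conditioned on the set being SCSF. This event is contained in $\mathcal A_K$, and its probability tends to $\pi(\varphi)>0$. By (2), conditioning on $\mathcal A_K$ instead changes the distribution by $O_\varphi((3/4)^{K/28})+o(1)$ in total variation. For large $p$, the event $\mathcal A_K$ is independent of the coins with $t>\alpha_p$. Now let $K\to\infty$. ∎

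*Proof of Theorem 1.3.* Suppose that a dilate of $S$ has fringe $\varphi$ of order $L$. Counting residues, we have
$$|S|-\frac p6=-\frac d6+2\Big(1+|F_0|+|F_1|+|F_2|-\lceil3L/2\rceil\Big).$$
The right side depends only on $\varphi$, so the theorem follows from Theorem 4.1(a). ∎

## 5. Conclusion and discussion

Up to dilation, almost every SCSF subset of $\mathbb Z_p$ is described by a bounded fringe and about $p/12$ binary choices. The choices give the exponential rate, the dilations give the factor $p$, and the fringes give the constant.

Our bound on the tail of (5) passes through the arithmetic removal lemma. It is therefore too weak for numerical work, and we have not evaluated the constants. The proof also uses primality in an essential way through Theorem 2.8.

We end with three questions.

1. What are the numerical values of $c_1,c_5,c_7,c_{11}$? Are they distinct?
2. How many SCSF subsets does $\mathbb Z_n$ have when $n$ is composite? Small prime factors congruent to $2$ modulo $3$ allow denser sum-free sets, so we expect the exponential rate to depend on them.
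3. For fixed $\beta\in(0,1/3)$, what is the exponential growth rate of the number of SCSF subsets of $\mathbb Z_p$ of size $(\beta+o(1))p$? Theorems 1.1 and 1.3 answer this for $\beta=1/6$.

## References

[1] J. Balogh, H. Liu, M. Sharifzadeh and A. Treglown, The number of maximal sum-free subsets of integers, *Proc. Amer. Math. Soc.* 143 (2015).

[2] J. Balogh, H. Liu, M. Sharifzadeh and A. Treglown, Sharp bound on the number of maximal sum-free subsets of integers, *J. Eur. Math. Soc.* 20 (2018).

[3] P. J. Cameron, Portrait of a typical sum-free set, in *Surveys in Combinatorics 1987*, Cambridge University Press, 1987.

[4] P. J. Cameron and P. Erdős, Notes on sum-free and related sets, *Combin. Probab. Comput.* 8 (1999).

[5] P. Candela, D. González-Sánchez and D. J. Grynkiewicz, On sets with small sumset and $m$-sum-free sets in $\mathbb Z/p\mathbb Z$, *Bull. Soc. Math. France* 149 (2021).

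[6] J.-M. Deshouillers and G. A. Freiman, On sum-free sets modulo $p$, *Funct. Approx. Comment. Math.* 35 (2006).

[7] J.-M. Deshouillers and V. F. Lev, A refined bound for sum-free sets in groups of prime order, *Bull. Lond. Math. Soc.* 40 (2008).

[8] B. Green, A Szemerédi-type regularity lemma in abelian groups, with applications, *Geom. Funct. Anal.* 15 (2005).

[9] B. Green and I. Z. Ruzsa, Sum-free sets in abelian groups, *Israel J. Math.* 147 (2005).

[10] D. Hanson and K. Seyffarth, $k$-saturated graphs of prescribed maximum degree, *Congr. Numer.* 42 (1984).

[11] I. Haviv and D. Levy, Symmetric complete sum-free sets in cyclic groups, *Israel J. Math.* 227 (2018).

[12] M. Hujter and Z. Tuza, The number of maximal independent sets in triangle-free graphs, *SIAM J. Discrete Math.* 6 (1993).

[13] D. J. Kleitman and K. J. Winston, On the number of graphs without 4-cycles, *Discrete Math.* 41 (1982).

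[14] G. Martin and K. O'Bryant, Many sets have more sums than differences, in *Additive Combinatorics*, CRM Proc. Lecture Notes 43, Amer. Math. Soc., 2007.

[15] J. W. Moon and L. Moser, On cliques in graphs, *Israel J. Math.* 3 (1965).

[16] C. Palmer and B. Patkós, On the number of maximal independent sets: from Moon–Moser to Hujter–Tuza, *J. Graph Theory* 104 (2023).

[17] J. Turner, Point-symmetric graphs with a prime number of points, *J. Combin. Theory* 3 (1967).

[18] G. Wolfovitz, Bounds on the number of maximal sum-free sets, *European J. Combin.* 30 (2009).

[19] D. R. Wood, On the number of maximal independent sets in a graph, *Discrete Math. Theor. Comput. Sci.* 13 (2011).

[20] Y. Zhao, Sets characterized by missing sums and differences, *J. Number Theory* 131 (2011).
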